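\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title{Reducibility of Poisson brackets and Hamiltonian reductions of hydrodynamic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pavlov conjectured that every Poisson bracket of a hydrodynamic chain is reducible to Dubrovin--Novikov brackets. The conjecture is proved for all $M$-brackets, linear or not, whose coefficients with large indices contain their highest moments, and all moment decompositions are described. A linear $M$-bracket shows that the conjecture is false in general. Every conservative chain with zero Haantjes tensor is shown to preserve infinitely many compatible local brackets. Apart from one degenerate class, every such chain has $N$ component reductions with a local Hamiltonian structure for all large $N$.
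\end{abstract}

\tableofcontents

\bigskip
\textit{keywords}: Poisson bracket, hydrodynamic chain, Liouville coordinates, moment decomposition, Hankel matrix, Haantjes tensor.

MSC: 35L40, 35L65, 37K10.

\section{Introduction}

The Hamiltonian approach of Pavlov \cite{P1} starts from a Poisson bracket in Liouville coordinates,
\begin{equation}
\{A^k(x),A^n(x')\}=P^{kn}\delta(x-x'),\qquad P^{kn}=W^{kn}\partial_x+\partial_xW^{nk},\qquad k,n\ge0. \label{br}
\end{equation}
The bracket is \textit{reducible} if a substitution $A^k=f^k(a^1,\dots,a^N)$, called a \textit{moment decomposition}, produces it from a constant bracket $\{a^i,a^j\}=\eta^{ij}\delta'(x-x')$. Each Hamiltonian chain then has reductions
\begin{equation}
a^i_t=\partial_x\Big(\eta^{ij}\frac{\partial h}{\partial a^j}\Big). \label{red}
\end{equation}
Theorem 2 of \cite{P1} assumes reducibility and asserts that there is an $N-1$ parametric family of such reductions. Its proof is given for the Kupershmidt--Manin bracket. Two conjectures in \cite{P1} concern the scope of the method.

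\begin{itemize}
\item Conjecture 2: every bracket (\ref{br}) is reducible in infinitely many ways.
\item Conjecture 1: every integrable chain has reductions (\ref{red}) of the symmetric form $a^i_t=\partial_x\psi(a^i;U^1,U^2,\dots)$.
\end{itemize}

Reducibility has been established by explicit substitutions for the Kupershmidt--Manin, Kupershmidt and Dorfman brackets \cite{P1,P3,FKMP}. Hamiltonian closures for the Vlasov bracket are studied in \cite{B,OC}. We know of no general result for the nonlinear $M$-brackets introduced in \cite{P2}. Integrable conservative chains were classified in \cite{FM,PZ}; see also \cite{OS}. Their Hamiltonian formulation was proposed as a problem in \cite{FM} and is recorded as unknown in \cite{P3}. Local brackets were available for special subclasses, including infinitely many for the Benney and Kupershmidt chains \cite{P2,P4}.

The results of this paper are the following.

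\textbf{1}. Conjecture 2 holds for every \textit{regular} bracket (Definition 2). Its moment decompositions are precisely the leaves through the points where the metric has finite rank. For brackets of \textit{Hankel type} the $N$ component decompositions depend on exactly $N-M$ parameters (Theorems 1 and 2).

\textbf{2}. Without regularity Conjecture 2 fails, even for a linear $M$-bracket with a generically non-degenerate metric (Theorem 3).

\textbf{3}. Every conservative chain with zero Haantjes tensor preserves an infinite-dimensional space of compatible brackets (\ref{br}) (Theorem 4).

\textbf{4}. Apart from one degenerate class, all these chains have reductions (\ref{red}) for all large $N$. Under one further non-degeneracy condition, all but four of the equations have the symmetric form of Conjecture 1 (Theorems 5 and 6).

Several ingredients come from earlier work. The model for Theorem 2 is Kronecker's theorem on Hankel matrices of finite rank. Degenerate brackets with finitely many components, and their foliations, were studied in \cite{Gr,Bo}. Lemma 2 is a generating function form of the second order relations in \cite{FM}, and its compatibility conditions are of Gibbons--Tsarev type \cite{GT,OS}. The residue formulas extend an idea used for reductions of the Benney chain in \cite{GLR}. Hypergeometric generating functions of conservation laws appear in \cite{PZ}.

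Section 2 introduces regular brackets, and Section 3 describes their decompositions. Section 4 contains the counterexample. Sections 5 and 6 treat conservative chains.

\section{Regular Poisson brackets}

The moments range over $\mathcal A=\Omega\times\mathbb C^\infty$, where $\Omega$ is a domain in the space of $A^0,\dots,A^r$. A \textit{function} is holomorphic on $\mathcal A$ and depends on finitely many moments. A covector is a finite combination of the $e^k=dA^k$, and its \textit{degree} is the largest index that occurs.

Put $g^{kn}=W^{kn}+W^{nk}$, so that $P^{kn}=g^{kn}\partial_x+(W^{nk})_x$. Define operators on covectors by
\[
T_ke^n=dW^{kn}.
\]
The Jacobi identity for (\ref{br}) is equivalent to the two conditions \cite[formula (7)]{P2}
\begin{equation}
T_kT_n=T_nT_k,\qquad g(T_k\omega,\theta)=g(\omega,T_k\theta). \label{jac}
\end{equation}
Thus the kernel $K$ of $g$ at any point is invariant under all $T_k$. The rank of $g$ is the codimension of $K$. We use the Dubrovin--Novikov theorem \cite{DN}: a Poisson bracket (\ref{br}) with finitely many components and $\det g\ne0$ is constant in suitable local (flat) coordinates.

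\medskip\noindent\textbf{Definition 1}: \textit{An $N$ component moment decomposition is a local holomorphic immersion $A^k=f^k(a^1,\dots,a^N)$, $N\geq 1$, such that}
\begin{equation}
P^{kn}=\partial_if^k\,\eta^{ij}\,\partial_x\circ\partial_jf^n \label{dec}
\end{equation}
\textit{with a constant, symmetric, non-degenerate matrix $\eta$. Decompositions with the same image are identified.}

\medskip\noindent\textbf{Definition 2}: \textit{A bracket is regular of order $M$ if for some $k_0$, with $k^+=\max(k,k_0)$, each $W^{kn}$ depends only on $A^0,\dots,A^{k^++n^+-M}$, and}
\[
c_{kn}=\partial W^{kn}/\partial A^{k+n-M}\not\equiv0\qquad\text{for }k,n\ge k_0 .
\]
\textit{It is of Hankel type if, in addition, at each point there is a $g$-self-adjoint operator $T$ that raises the degree of every nonzero covector by exactly one.}

\medskip
In an $M$-bracket \cite{P2} the coefficient $W^{kn}$ depends only on $A^0,\dots,A^{k+n-M}$. For such a bracket regularity says only that the last of these moments is really present when $k,n$ are large. No linearity is assumed. The number $k_0$ can always be increased.

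\medskip\noindent\textbf{Example}: The Kupershmidt--Manin bracket $W^{kn}=kA^{k+n-1}$, the Kupershmidt brackets $W^{kn}=(k+\beta)A^{k+n-M}$ and the Dorfman brackets of \cite[Example 6]{P1} are of Hankel type, with $Te^k=e^{k+1}$.

\medskip\noindent\textbf{Lemma 1}: \textit{For a regular bracket one can increase $k_0$ and rescale the moments by constants so that}
\[
c_{kn}=(\alpha k+\beta)\,C\qquad(k,n\ge k_0),
\]
\textit{where $\alpha,\beta$ are constants and $C$ is a single function.}

\medskip\noindent\textbf{Proof}: Shift the numbering of the moments so that $M=0$, and let $i,j,k\ge k_0\ge1$. The identity $T_kT_je^i=T_jT_ke^i$ reads
\[
\sum_s\partial_sW^{ji}\,dW^{ks}=\sum_s\partial_sW^{ki}\,dW^{js}.
\]
The terms with $dA^{i+j+k}$ in this identity and in its exterior derivative give
\[
c_{ji}\,c_{k,i+j}=c_{ki}\,c_{j,i+k},\qquad c_{k,i+j}\,dc_{ji}=c_{j,i+k}\,dc_{ki}.
\]
Hence $c_{ji}/c_{ki}$ is constant, and then so is $c_{k,i+j}/c_{j,i+k}$. After doubling $k_0$ we therefore have $c_{kn}=\kappa_{kn}C$ with nonzero constants $\kappa_{kn}$.

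The weighted shifts $S_ke^n=\kappa_{kn}e^{k+n}$, $k,n\ge k_0$, are injective and commute. So the shift $U$ by one step, defined by $S_{k_0}U=S_{k_0+1}$, commutes with all of them. Rescale the moments so that all weights of $U$ are equal. Then $\kappa_{kn}=s_k$ does not depend on $n$.

Finally, differentiate $g(e^i,T_ke^j)=g(e^j,T_ke^i)$ with respect to $A^{i+j+k}$. This gives $s_i+s_{j+k}=s_j+s_{i+k}$. Thus $s_{j+1}-s_j$ is invariant under all shifts $j\to j+k$ with $k\ge k_0$, and so it is constant. $\square$

\medskip
From now on we increase $r$ so that $C$ is a function on $\Omega$, and we remove the zeros of $C$ from $\Omega$. We also take $k_0>M$ so large that the following two properties hold.

\textbf{(A)} For $k\ge k_0$, the operator $T_k$ raises any degree greater than $k_0$ by exactly $k-M$.

\textbf{(B)} For $k,n\ge k_0$, we have $g^{kn}=\sigma_{kn}A^{k+n-M}+(\text{a function of lower moments})$. Here $k+n-M>r$, and $\sigma_{kn}=(\alpha(k+n)+2\beta)C$ vanishes nowhere.

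\section{Moment decompositions of regular brackets}

\noindent\textbf{Theorem 1}: \textit{Let the bracket be regular and $N\ge1$. An $N$ component moment decomposition passes through a point $A_*$ if and only if $g(A_*)$ has rank $N$. Its germ at $A_*$ is unique, and its tangent space is the image of $g$.}

\medskip\noindent\textbf{Proof}: By (\ref{dec}), $g^{kn}=\partial_if^k\eta^{ij}\partial_jf^n$. This proves necessity and the statement about the tangent space. Suppose now that $g(A_*)$ has rank $N$.

\textit{Step 1. Invariance of the rank.} Choose a set $I$ of $N$ indices such that $(g^{ij})_{i,j\in I}$ is invertible at $A_*$, and let $g_{ij}$ be the inverse matrix. In this proof $i,j$ run over $I$. Put
\[
\omega^k=e^k-g^{ki}g_{ij}e^j,\qquad S^{kn}=g(\omega^k,e^n)=g(\omega^k,\omega^n).
\]
Wherever $g_{ij}$ exists, the rank equals $N$ exactly when all $S^{kn}$ vanish. Let $\mathcal J$ be the ideal that they generate.

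Consider the derivations $\xi^l=\sum_sg^{ls}\partial_s$. From $dg^{kn}=T_ke^n+T_ne^k$ and (\ref{jac}) we obtain
\begin{gather*}
\xi^lg^{kn}=g(\Lambda e^k,e^n)+g(e^k,\Lambda e^n),\qquad \Lambda e^k:=T_ke^l,\\
[\xi^k,\xi^l]=\sum_s(\partial_sW^{lk}-\partial_sW^{kl})\,\xi^s .
\end{gather*}
Differentiating the coefficients of $\omega^k$ gives a combination of the $e^j$, and these are orthogonal to $\omega^n$. Therefore
\[
\xi^lS^{kn}=g(\Lambda\omega^k,\omega^n)+g(\omega^k,\Lambda\omega^n)\in\mathcal J .
\]
Moreover, $\xi^s\equiv g^{si}g_{ij}\xi^j$ modulo $\mathcal J$. So the fields $\xi^i$ preserve $\mathcal J$ and are in involution modulo $\mathcal J$.

\textit{Step 2. Passage to finite dimensions.} Fix $l>\max(k_0,\max I)$, and take $d$ large. By (B), for $l+n-M>d$,
\[
S^{ln}=\sigma_{ln}A^{l+n-M}+(\text{a function of lower moments}).
\]
The equations $S^{ln}=0$ can thus be solved recursively:
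\[
A^m=\Phi^m(A^0,\dots,A^d),\qquad m>d .
\]
All $\Phi^m$ are holomorphic on one neighbourhood $\mathcal U$ of $(A^0_*,\dots,A^d_*)$. Let a bar denote this substitution. By induction on $m$ and Hadamard's lemma, $A^m-\Phi^m\in\mathcal J$. Hence $F-\bar F\in\mathcal J$ for every function $F$ on $\mathcal U\times\mathbb C^\infty$.

It follows that the vector fields $\zeta^i=\sum_{s\le d}\bar g^{is}\partial_s$ on $\mathcal U$ satisfy
\begin{equation}
\zeta^i\bar F\equiv\overline{\xi^iF}\pmod{\bar{\mathcal J}}. \label{cong}
\end{equation}
So they preserve $\bar{\mathcal J}$ and are in involution modulo $\bar{\mathcal J}$. The fields $\zeta_j=\bar g_{ji}\zeta^i$ satisfy $\zeta_jA^i=\delta^i_j$. Their commutators therefore have all coefficients in $\bar{\mathcal J}$, and the same is true of iterated commutators.

Expansion in Lie series now shows that the flows of the $\zeta_j$ preserve the zero set of $\bar{\mathcal J}$ and commute on it. Take the orbit of $(A^0_*,\dots,A^d_*)$ and lift it by $\Phi$. This gives an $N$-dimensional manifold $\mathcal L$ of points of rank $N$. By (\ref{cong}) its tangent space is the image of $g$. Any decomposition through $A_*$ lies in the graph of $\Phi$ and is tangent to the $\zeta_j$, which proves uniqueness.

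\textit{Step 3. The bracket on $\mathcal L$.} Use $u^i=A^i$ as coordinates on $\mathcal L$ and write $A^k=f^k(u)$. The annihilator of $T\mathcal L$ is $K$, and $\omega^k=e^k-\partial_if^k\,e^i$. The operators $T_n$ descend to $T^*\mathcal L$, where they still satisfy (\ref{jac}). Hence $(P^{ij})$ is a Dubrovin--Novikov bracket on $\mathcal L$.

For $\omega\in K$ and $A(x)\in\mathcal L$ we have
\[
\sum_s\omega_sP^{sn}=g(\omega,e^n)\,\partial_x+\langle T_n\omega,A_x\rangle=0,
\]
because $T_n\omega\in K$. Thus $P^{kn}=\partial_if^k\,P^{in}$. Skew-adjointness then gives $P^{kn}=\partial_if^k\,P^{ij}\circ\partial_jf^n$. In flat coordinates this is (\ref{dec}). $\square$

\medskip
It remains to find points of finite rank. Put $G_N=(g^{kn})_{0\le k,n<N}$ and $\Delta_N=\det G_N$.

\medskip\noindent\textbf{Theorem 2}: \textit{Every regular bracket is reducible in infinitely many ways. More precisely, the following statements hold for all large $N$.}

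(a) \textit{All values of $A^0,\dots,A^{2N-M-1}$ from a dense open set are attained by moment decompositions with at least $N-\kappa$ and at most $N+\rho$ components. The constants $\kappa,\rho$ do not depend on $N$.}

(b) \textit{If the bracket is of Hankel type, then $\Delta_N\not\equiv0$. The points of rank $N$ form a connected manifold $\mathcal A_N$ with coordinates $A^0,\dots,A^{2N-M-1}$, subject only to $\Delta_N\ne0$. The $N$ component decompositions are the leaves of a foliation of $\mathcal A_N$, so they depend on exactly $N-M$ parameters.}

\medskip\noindent\textbf{Proof}: Let $N>k_0$. The matrix $G_N$ and the column $y=(g^{kN})_{k<N}$ depend only on $A^0,\dots,A^{2N-M-1}$. The corner entry $g^{NN}$ of $G_{N+1}$ contains the new variable $A^{2N-M}$.

Work over the field of fractions of the ring of functions. If $y\notin\operatorname{Im}G_N$, then $\operatorname{rk}G_{N+1}=\operatorname{rk}G_N+2$, and the corank drops by one. If $y\in\operatorname{Im}G_N$, then (B) gives $\operatorname{rk}G_{N+1}=\operatorname{rk}G_N+1$, and the kernel stays the same. The first case can occur only finitely often. So for $N\ge N_0$ the second case holds, and the corank is a constant $\kappa$.

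(a) For a dense open set of values of the first $2N-M$ moments, $G_N$ has rank $N-\kappa$, and there is a covector $\omega=e^N+\dots$ of degree $N$ with $g(\omega,e^n)=0$ for $n<N$. By (B), the equations
\begin{equation}
g(\omega,e^n)=0,\qquad n=N,N+1,\dots \label{rec}
\end{equation}
determine $A^{2N-M},A^{2N-M+1},\dots$ uniquely, one after another. At the resulting point $\omega\in K$.

Then $K$ also contains all $T_k\omega$. By (A), these have every degree starting from $N+k_0-M$. Hence
\[
N-\kappa\le\operatorname{rk}g\le N+k_0-M-1,
\]
and Theorem 1 applies.

(b) Suppose that at some point $K\neq0$, and let $\omega\in K$ have the least degree $d$. The covectors $T^j\omega\in K$ have all degrees $\ge d$. So $K$ is complementary to the span of $e^0,\dots,e^{d-1}$, the rank is $d$, and $\Delta_d\ne0$.

If $\kappa>0$, the common kernel of the matrices $G_N$, $N\ge N_0$, contains a covector of degree less than $N_0$ with $g(\omega,\cdot)\equiv0$. Wherever it is defined and nonzero, the rank is less than $N_0$. This contradicts $\operatorname{rk}G_N=N-\kappa$ for large $N$. Thus $\kappa=0$.

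Where $\Delta_N\ne0$, the covector $\omega$ of part (a) is unique and holomorphic, and (\ref{rec}) produces a point of rank exactly $N$. By the first paragraph of (b), every point of rank $N$ arises in this way. The foliation is given by Theorem 1. Its codimension is $(2N-M)-N$. $\square$

\medskip\noindent\textbf{Corollary}: \textit{Any chain $A^k_t=\sum_nP^{kn}\partial_nh$ with a regular bracket reduces to (\ref{red}) on each of these decompositions. For a bracket of Hankel type, the Haantjes tensor of the chain vanishes if and only if it vanishes for all these reductions.}

\medskip\noindent\textbf{Proof}: The first statement follows from (\ref{dec}) and the chain rule. The Haantjes tensor restricts to invariant submanifolds. For a fixed upper index it is a two-form in finitely many moments $A^0,\dots,A^d$. For large $N$ the points of $\mathcal A_N$ cover a dense set of values of these moments. Since $\Delta_N\ne0$, the tangent spaces of the leaves project onto the span of $\partial_0,\dots,\partial_d$. So a two-form that vanishes on all leaves is zero. $\square$

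\medskip\noindent\textbf{Remark}: For $M=1$ we recover the number $N-1$ of \cite[Theorem 2]{P1}, now without assuming reducibility and with the assertion that there are no other decompositions. The test in the Corollary was used for the Kupershmidt brackets in \cite{FKMP}.

\section{An irreducible Poisson bracket}

Linear brackets correspond to algebras \cite{BN}. We use a standard example of an idempotent nil algebra. Let $\mathcal N$ have the basis $t^s$, where $s\in(0,1)$ is a dyadic rational, and the product
\[
t^st^{s'}=t^{s+s'}\quad(s+s'<1),\qquad t^st^{s'}=0\quad(s+s'\ge1).
\]
Enumerate the basis by reversing binary digits. To $k=\sum k_j2^j\ge1$, $k_j\in\{0,1\}$, assign $\langle k\rangle=\sum k_j2^{-j-1}$. In this section the moments are numbered from $1$. Put
\begin{equation}
W^{kn}=\begin{cases}A^l,&\langle k\rangle+\langle n\rangle=\langle l\rangle,\\ 0,&\langle k\rangle+\langle n\rangle\ge1.\end{cases} \label{ce}
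\end{equation}

\medskip\noindent\textbf{Theorem 3}: \textit{Formula (\ref{ce}) defines a Poisson bracket, which is an $M$-bracket with $M=-1$ when the moments are numbered from $0$. Its metric is non-degenerate wherever all $A^k\ne0$. It has no moment decomposition.}

\medskip\noindent\textbf{Proof}: Identify $e^k$ with $t^{\langle k\rangle}$, and a point $A$ with a linear functional on $\mathcal N$. Then $T_k$ is multiplication by $e^k$, and $g(\omega,\theta)=2A(\omega\theta)$. So (\ref{jac}) holds.

In the addition $\langle k\rangle+\langle n\rangle$, each carry replaces a contribution $2\cdot2^j$ to the index by $2^{j-1}$. Hence $l\le k+n$ in (\ref{ce}). After renumbering, this is the condition $M=-1$.

Let $ct^{s_0}$ be the term of $\omega\ne0$ with the least exponent. For $s$ close to $1$ we have $t^{s-s_0}\omega=ct^s$, and so $g(\omega,t^{s-s_0})=2cA(t^s)$. This proves non-degeneracy.

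Now let $g$ have finite rank $N$ at some point. Then $K$ is an ideal and $\dim\mathcal N/K=N$. Every $t^s$ is nilpotent, so its $(N+1)$-st power lies in $K$. But $t^s=(t^{s/2^j})^{2^j}$ for all $j$. Hence $K=\mathcal N$, that is, $A$ vanishes on $\mathcal N^2=\mathcal N$.

Any substitution (\ref{dec}), whether an immersion or not, takes its values at points of finite rank. It is therefore identically zero. $\square$

\section{Poisson brackets of conservative chains}

Consider a chain
\begin{equation}
A^n_t=\partial_xF^n(A^0,\dots,A^{n+1}),\qquad n\ge0, \label{ch}
\end{equation}
with zero Haantjes tensor. We assume that $\Omega$ is a polydisc and that the functions $\partial_{n+1}F^n$ vanish nowhere. No Hamiltonian structure is assumed.

Let $v=(\partial_sF^n)$ and $Te^n=dF^n$. There is a unique eigenvector
\[
E(z)=\sum_nE_n(z)\,\partial_n,\qquad vE(z)=zE(z),\qquad E_0=1 .
\]
Each $E_n$ is a polynomial in $z$ of degree exactly $n$, with coefficients depending on $A^0,\dots,A^n$. We identify a covector $\theta$ with the polynomial $\theta(z)=\langle\theta,E(z)\rangle$. Degrees are preserved, and $T$ becomes multiplication by $z$. Let $D_q$ be the derivative along $E(q)$. A prime means $\partial_z$.

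\subsection{The structure equations}

\noindent\textbf{Lemma 2}: \textit{There is a polynomial $R(z,q)$, of degree at most two in each variable and with coefficients depending on $A^0,A^1,A^2$, such that}
\begin{gather}
D_qE_n(z)=\gamma_{zq}E_n'(z)+b_{zq}\big(E_n(z)-E_n(q)\big), \label{E}\\
\gamma_{zq}=\frac{R(z,q)}{z-q},\qquad b_{zq}=\frac{\gamma_{qz}}{z-q}=-\frac{R(q,z)}{(z-q)^2}. \notag
\end{gather}

\noindent\textbf{Proof}: Differentiating $vE(z)=zE(z)$ gives
\[
(v-z)D_qE(z)=Y,\qquad Y^n=-d^2F^n(E(z),E(q)).
\]
The vector $Y$ is symmetric in $z,q$. The value of the Haantjes tensor on $E(q),E(z)$ is
\[
(v-z)^2(v-q)^2[E(q),E(z)]=(z-q)(v-z)(v-q)Y .
\]
It vanishes, so $Y=\gamma_{zq}E(z)+\gamma_{qz}E(q)$ for some $\gamma$. The first two components give
\[
\gamma_{zq}=\frac{Y^1-E_1(q)Y^0}{E_1(z)-E_1(q)},
\]
which has the stated form. Both sides of (\ref{E}) solve $(v-z)B=Y$ with $B^0=0$, and so they coincide. $\square$

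\medskip
For functions of the moments and of several spectral variables, put
\[
X_q=D_q-\sum_{y\ne q}\gamma_{yq}\,\partial_y ,
\]
where $y$ runs over the other spectral variables. Write $\theta_z$ for $\theta(z)$ and $E_z$ for any one of the $E_n(z)$. Then (\ref{E}) becomes
\begin{equation}
X_qE_z=b_{zq}(E_z-E_q). \label{XE}
\end{equation}
With $\nu=b_{qw}+b_{wq}$, every one-form $\theta$ satisfies
\begin{equation}
d\theta(E(w),E(q))=X_w\theta_q-X_q\theta_w-\nu(\theta_q-\theta_w). \label{d}
\end{equation}
For $\theta=F\,dA^n$ this is immediate from (\ref{XE}), and the general case follows by linearity.

In particular, the derivation $\Gamma=[X_w,X_q]-\nu(X_q-X_w)$ annihilates all moments. Hence $\Gamma E_z=(\Gamma z)E_z'$. On the other hand, (\ref{XE}) gives
\[
X_wX_qE_z=(X_wb_{zq})(E_z-E_q)+b_{zq}b_{zw}(E_z-E_w)-b_{zq}b_{qw}(E_q-E_w).
\]
So $\Gamma E_z$ is a combination of $E_z,E_q,E_w$ with coefficients independent of $n$. The $E_n$ form a basis of all polynomials. Therefore $\Gamma z=0$, and these three coefficients vanish. The coefficient of $E_q$ yields
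\begin{equation}
X_wb_{zq}=b_{zq}b_{zw}+b_{wq}(b_{zq}-b_{zw}). \label{Db}
\end{equation}
Two consequences of (\ref{Db}), obtained by permuting the variables, are
\begin{equation}
X_wb_{zq}-X_qb_{zw}=\nu(b_{zq}-b_{zw}),\qquad X_wb_{qz}-X_qb_{wz}=\nu(b_{qz}-b_{wz}). \label{flat}
\end{equation}

\subsection{The residue formula}

Expand rational functions at $z=\infty$, and let $\Res$ be the coefficient of $z^{-1}$. Note that $\gamma_{zq}=O(z)$ and $b_{zq}=O(1)$, with coefficients polynomial in $q$.

\medskip\noindent\textbf{Lemma 3}: \textit{The system}
\begin{equation}
D_qm=(\gamma_{zq}m)'-2b_{zq}m \label{m}
\end{equation}
\textit{has a unique solution $m(z)=z^{-L}(m^{(0)}+m^{(1)}z^{-1}+\dots)$ with any prescribed formal series as its value at a given point. If $m^{(0)}\ne0$ at that point, then $m^{(0)}$ vanishes nowhere.}

\medskip\noindent\textbf{Proof}: This is a triangular linear Pfaffian system for the $m^{(j)}$, and each finite part of it involves finitely many moments. It says that $m\,dz$ is annihilated by $\nabla_q=\Lie_{X_q}+2b_{zq}$. By (\ref{d}), the Frobenius condition is $[\nabla_w,\nabla_q]=\nu(\nabla_q-\nabla_w)$. This follows from $\Gamma A^n=\Gamma z=0$ and the first identity in (\ref{flat}). The domain is simply connected, so the solution is global. The equation for $m^{(0)}$ is scalar and homogeneous, which gives the last statement. $\square$

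\medskip\noindent\textbf{Theorem 4}: \textit{Let $m=O(z^{-2})$ solve (\ref{m}). Put}
\begin{equation}
g^{kn}=\Res E_kE_nm,\qquad \mu_k(q)=-\Res b_{zq}E_k(z)m(z). \label{g}
\end{equation}

(a) \textit{There are functions $W^{kn}$ with $D_qW^{kn}=\mu_k(q)E_n(q)$ and $W^{kn}+W^{nk}=g^{kn}$. They define a Poisson bracket (\ref{br}), and the chain (\ref{ch}) preserves it. The bracket is linear in $m$, so all these brackets are compatible.}

(b) \textit{Let $c$ be the coefficient of $z^2q^0$ in $R(z,q)$. Suppose that $\tilde R=R-c(z-q)^2$ is not identically zero and has total degree $s$ in $z,q$. If $m$ has order exactly $z^{-L}$, $L\ge2$, then the bracket is regular of order $M=L+1-s$ and is of Hankel type.}

\medskip\noindent\textbf{Proof}: (a) The residue of a derivative is zero. So (\ref{m}) implies, for any Laurent series $\phi$,
\begin{equation}
X_w\Res(\phi m)=\Res\big[(X_w\phi-2b_{zw}\phi)\,m\big]. \label{res}
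\end{equation}
Taking $\phi=E_kE_n$ and using (\ref{XE}), we obtain
\begin{equation}
D_qg^{kn}=\mu_k(q)E_n(q)+\mu_n(q)E_k(q). \label{dg}
\end{equation}
Taking $\phi=b_{zq}E_k(z)$ and using (\ref{Db}), we obtain
\[
X_w\mu_k(q)=b_{wq}\big(\mu_k(q)-\mu_k(w)\big)+E_k(w)\Res b_{zq}b_{zw}m .
\]
The last residue vanishes because $m=O(z^{-2})$. Consequently, for $\theta=\mu E$ with $\mu=\mu_k$ and $E=E_n$,
\[
X_w\theta_q=b_{wq}(\mu_q-\mu_w)E_q+b_{qw}\mu_q(E_q-E_w).
\]
Antisymmetrization gives $X_w\theta_q-X_q\theta_w=\nu(\theta_q-\theta_w)$. By (\ref{d}), $\theta$ is closed, so the functions $W^{kn}$ exist. By (\ref{dg}), the constants of integration can be chosen so that $W^{kn}+W^{nk}=g^{kn}$. The remaining skew-symmetric constants do not affect (\ref{br}).

Now $T_k$ is multiplication by $\mu_k(z)$, and $g(\omega,\theta)=\Res\omega\theta m$. Thus $T$ and all $T_k$ commute and are self-adjoint. In particular (\ref{jac}) holds.

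The linearization of the chain is $\partial_x\circ v$. Invariance of the bracket means $P_t=\mathcal Q-\mathcal Q^*$, where $\mathcal Q=\partial_x\circ vP$. Since $W^{nk}_t=\langle TT_ne^k,A_x\rangle=\langle T_nTe^k,A_x\rangle$, we have
\[
\mathcal Q^{kn}=\partial_x\,g(Te^k,e^n)\,\partial_x+\partial_x\circ W^{nk}_t .
\]
The first term cancels in $\mathcal Q-\mathcal Q^*$, because $T$ is self-adjoint. What remains is $P_t$.

(b) The term $c(z-q)^2$ contributes a quantity independent of $q$ to $\mu_k$. We have $\Res z^j(z-q)^{-2}=jq^{j-1}$ for $j\ge1$, and this residue is zero for $j\le0$. Hence $\deg\mu_k\le\max(0,k-M)$, which gives the required dependence of $W^{kn}$ on the moments.

Let $\tilde R_s$ be the top homogeneous part of $\tilde R$. For large $k$, the coefficient of $q^{k-M}$ in $\mu_k$ is a nonzero multiple of
\[
(k-L)\,\tilde R_s(1,1)+(\partial_2\tilde R_s)(1,1),
\]
where $\partial_2$ acts on the second argument. Suppose that this vanishes identically for two values of $k$. Then $(z-q)^2$ divides $\tilde R_s$. By the degree bounds, $\tilde R_s$ is a scalar multiple of $(z-q)^2$. This is impossible, since $\tilde R$ has no term $z^2q^0$.

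So $c_{kn}\not\equiv0$ for large $k$. The operator $T$ makes the bracket of Hankel type. $\square$

\medskip\noindent\textbf{Example}: For the Benney chain in conservative form, $F^0=A^1$ and $F^1=A^2-(A^0)^2/2$. Hence $R=1$, $s=0$, and the theorem gives brackets of every order $M\ge3$.

\section{Hamiltonian reductions of conservative chains}

We call the chain (\ref{ch}) \textit{non-degenerate} if $\tilde R\not\equiv0$. Fix a bracket from Theorem 4(b), with the conventions that follow Lemma 1.

\medskip\noindent\textbf{Theorem 5}: \textit{For all large $N$, a non-degenerate conservative chain with zero Haantjes tensor has an $N-M$ parametric family of $N$ component reductions of the Hamiltonian form (\ref{red}).}

\medskip\noindent\textbf{Proof}: Take the leaves $\mathcal L$ from Theorem 2(b). Since $T$ preserves $K$, the chain restricts to each of them. In flat coordinates it becomes $a^i_t=v^i_j(a)\,a^j_x$, where $v$ is $\eta$-self-adjoint.

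By (\ref{dec}), the operator $T_k$ on $T^*\mathcal L$ is the transpose of $\eta\Hess f^k$. It commutes with $T$, so the matrix $(\Hess f^k)\,v$ is symmetric. The form $T\,df^k=dF^k$ is closed, and therefore
\[
\partial_if^k\,(\partial_lv^i_j-\partial_jv^i_l)=0 .
\]
The $df^k$ span $T^*\mathcal L$. Thus $v$ is a Jacobian matrix. Being self-adjoint, it locally equals $\eta\Hess h$ for some function $h$. $\square$

\medskip
All but four of the flat coordinates can be found explicitly.

\medskip\noindent\textbf{Theorem 6}: \textit{Let $R(z,z)\not\equiv0$ and $L=3$. There is a (multivalued) function $\psi(a;U^1,U^2,U^3)$, independent of $N$, with the following property. For large $N$, near each point of a dense open subset of $\mathcal A_N$, flat coordinates on the leaf can be chosen so that}
\[
a^i_t=\partial_x\psi(a^i;U^1,U^2,U^3),\qquad i=1,\dots,N-4,
\]
\textit{where $U^1,U^2,U^3$ are functions on the leaf that do not depend on $i$.}

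\medskip\noindent\textbf{Proof}: \textit{Step 1. Poles and zeros.} On $\mathcal A_N$ the kernel $K$ is the ideal generated by a monic polynomial $\Pi$ of degree $N$. By (\ref{g}), $m=Z/\Pi$, where $Z$ is a polynomial of degree $N-3$ coprime to $\Pi$. We work where the roots $z_1,\dots,z_N$ of $\Pi$ and $Q_0,\dots,Q_{N-4}$ of $Z$ are simple and $R(Q_i,Q_i)\ne0$.

These are non-vanishing conditions for holomorphic functions on the connected manifold $\mathcal A_N$, so it suffices to find one such point. Put $m_j=\Res z^jm=g(T^ie^0,T^{j-i}e^0)$. Taking $i$ near $j/2$ and using (B), we see that for large $j$ this is a nowhere zero multiple of $A^{j-M}$ plus a function of lower moments. Hence there is $J$ such that $A^0,\dots,A^{J-M-1}$ determine the $m_j$ with $j<J$, while the other $m_j$ can be prescribed freely.

Fix these first moments so that $R(z,z)$ is a nonzero polynomial. Choose $Z$ with the required leading coefficient and admissible roots. For $N>J$, matching the $m_j$ with $j<J$ leaves the constant term of $\Pi$ free. A generic value makes $\Pi$ square-free and coprime to $Z$. This gives the required point.

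The vectors $E(z_j)$ span the tangent space of the leaf. Equation (\ref{m}) with $q=z_j$ is an identity between rational functions on the leaf. Evaluating it at $z=Q_i$ gives
\begin{equation}
D_{z_j}Q_i=-\gamma_{Q_iz_j}. \label{Q}
\end{equation}
Thus the zeros of $m$ are transported by the fields $X_{z_j}$.

\textit{Step 2. The generating function.} Let $\pi(z)\ne0$ solve the first order ordinary differential equation
\begin{equation}
\partial_z\big(R(z,q)\pi(z)\big)\big|_{q=z}=0 . \label{pi}
\end{equation}
It states that $b_{qz}\pi\,dz$ has no residue at $z=q$. Put $\tilde\nabla_w=\Lie_{X_w}+b_{wz}$. Identity (\ref{Db}), with $z$ and $q$ interchanged, gives
\begin{equation}
\Lie_{X_w}(b_{qz}\pi\,dz)=b_{qw}(b_{qz}-b_{wz})\,\pi\,dz+b_{qz}\tilde\nabla_w(\pi\,dz). \label{Lpi}
\end{equation}
Taking residues at $z=q$, we see that
\[
\tilde\nabla_w\pi=D_w\pi-\frac{\partial_z(R(z,w)\pi)}{z-w}
\]
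also solves (\ref{pi}). So it equals $\vartheta(w)\pi$. By (\ref{pi}), $\vartheta$ is a polynomial in $w$, that is, a one-form. It is closed by (\ref{d}), $\Gamma z=0$ and the second identity in (\ref{flat}).

Multiplying $\pi$ by $\exp(-\int\vartheta)$, we achieve $\tilde\nabla_w\pi=0$. Then $D_w\pi$ has degree at most one in $w$, so $\pi$ depends only on $z,A^0,A^1$. Define $\psi(a;Q_0,A^0,A^1)$ parametrically by
\begin{equation}
a=\int_{Q_0}^Q\pi\,dz,\qquad \psi=\int_{Q_0}^Qz\pi\,dz . \label{psi}
\end{equation}
Let $a^i,\psi^i$ be the values at $Q=Q_i$. The paths are chosen to avoid the $z_j$ and the roots of $R(z,z)$.

By (\ref{Q}), $\tilde\nabla_w\pi=0$ and $\gamma_{zq}=(q-z)b_{qz}$, we have
\[
D_{z_j}a^i=\theta^i(z_j),\qquad D_{z_j}\psi^i=z_j\theta^i(z_j),\qquad \theta^i(q)=-\int_{Q_0}^{Q_i}b_{qz}\pi\,dz .
\]
Hence $T\,da^i=d\psi^i$, which means $a^i_t=\partial_x\psi^i$.

\textit{Step 3. Flatness.} Integration by parts gives
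\[
\theta^i(q)=-\Big[\frac{R(z,q)\pi(z)}{z-q}\Big]_{Q_0}^{Q_i}+\int_{Q_0}^{Q_i}\frac{\partial_z(R(z,q)\pi)}{z-q}\,dz .
\]
By (\ref{pi}), the last integrand is a polynomial of degree at most one in $q$. So $\theta^i$ is a rational function of order $O(q)$ at infinity. Its finite poles are exactly $Q_0$ and $Q_i$, and they are simple.

It follows that $\theta^im=O(z^{-2})$ has poles only at the $z_j$. Summing the residues there gives
\[
g(da^i,df^k)=\Res\theta^iE_km .
\]
Integrating (\ref{Lpi}) from $Q_0$ to $Q_i$ shows that $\theta^i$ satisfies the same equation (\ref{XE}) as the $E_n$ in the directions $X_{z_j}$. So (\ref{res}) yields
\[
D_{z_j}\,g(da^i,df^k)=\mu_k(z_j)\theta^i(z_j)-E_k(z_j)\Res b_{zz_j}\theta^im .
\]
The last residue is zero. Thus $d\,[g(da^i,df^k)]=T_k\,da^i$.

In flat coordinates the left side equals $T_k\,da^i+(\Hess a^i)\,\eta\,df^k$. Since the $df^k$ span the cotangent space, $\Hess a^i=0$. So each $a^i$ is an affine function of flat coordinates.

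Finally, suppose that $\theta=\sum c_i\theta^i$ vanishes at all $z_j$. Then $\theta m$ is a polynomial of order $O(z^{-2})$, and hence $\theta=0$. The poles at the $Q_i$ force $c_i=0$. So $a^1,\dots,a^{N-4}$ are independent and can be completed to a system of flat coordinates. $\square$

\medskip\noindent\textbf{Example}: For the Benney chain $\pi=1$. Then $a^i=Q_i-Q_0$ and $\psi=a^2/2+Q_0a$. These are the equations for differences of waterbag variables.

\section{Conclusion}

Reducibility of a regular bracket is a consequence of the Jacobi identity. One covector in the kernel of the metric forces finite rank, and every point of finite nonzero rank lies on a flat leaf. Hence the Hamiltonian reductions used in \cite{P1} exist for all regular brackets. Theorem 3 shows that a hypothesis such as regularity is necessary. The residue formula (\ref{g}) extends the method to all non-degenerate conservative chains with zero Haantjes tensor.

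Two limitations remain. Theorem 6 leaves four equations outside the symmetric form, so Conjecture 1 of \cite{P1} is not proved in its literal formulation. Also, the chain (\ref{ch}) preserves the brackets of Theorem 4 and is Hamiltonian on every leaf, but we do not claim that the densities $h$ on the leaves come from a single function of finitely many moments.

\begin{thebibliography}{99}

\bibitem{P1} M.V. Pavlov, The Hamiltonian approach in classification and integrability of hydrodynamic chains, arXiv:nlin/0603057.

\bibitem{P2} M.V. Pavlov, Hydrodynamic chains and a classification of their Poisson brackets, arXiv:nlin/0603056.

\bibitem{P3} M.V. Pavlov, Integrable hydrodynamic chains associated with Dorfman Poisson brackets, arXiv:1008.4530.

\bibitem{P4} M.V. Pavlov, The Kupershmidt hydrodynamic chains and lattices, arXiv:nlin/0604049.

\bibitem{PZ} M.V. Pavlov, S. Zykov, Classification of conservative hydrodynamic chains. Vlasov type kinetic equation, Riemann mapping and the method of symmetric hydrodynamic reductions, arXiv:0912.4954.

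\bibitem{FM} E.V. Ferapontov, D.G. Marshall, Differential-geometric approach to the integrability of hydrodynamic chains: the Haantjes tensor, arXiv:nlin/0505013.

\bibitem{FKMP} E.V. Ferapontov, K.R. Khusnutdinova, D.G. Marshall, M.V. Pavlov, Classification of integrable Hamiltonian hydrodynamic chains associated with Kupershmidt's brackets, arXiv:nlin/0607003.

\bibitem{OS} A.V. Odesskii, V.V. Sokolov, Classification of integrable hydrodynamic chains, arXiv:1001.0020.

\bibitem{GT} J. Gibbons, S.P. Tsarev, Reductions of the Benney equations, Phys. Lett. A 211 (1996) 19--24.

\bibitem{GLR} J. Gibbons, P. Lorenzoni, A. Raimondo, Hamiltonian structure of reductions of the Benney system, arXiv:0802.1984.

\bibitem{DN} B.A. Dubrovin, S.P. Novikov, Hamiltonian formalism of one-dimensional systems of the hydrodynamic type and the Bogolyubov--Whitham averaging method, Dokl. Akad. Nauk SSSR 270 (1983) 781--785.

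\bibitem{BN} A.A. Balinskii, S.P. Novikov, Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras, Dokl. Akad. Nauk SSSR 283 (1985) 1036--1039.

\bibitem{Gr} N.I. Grinberg, On Poisson brackets of hydrodynamic type with a degenerate metric, Russian Math. Surveys 40 (1985) 231--232.

\bibitem{Bo} O.I. Bogoyavlenskij, Invariant foliations for the Poisson brackets of hydrodynamic type, Phys. Lett. A 360 (2007) 539--544.

\bibitem{B} J.W. Burby, Variable-moment fluid closures with Hamiltonian structure, arXiv:2308.02733.

\bibitem{OC} R. Oufar, C. Chandre, Hamiltonian hydrodynamic reductions of one-dimensional Vlasov equations, arXiv:2601.13746.

\end{thebibliography}

\end{document}
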